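\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\heading}[1]{\refstepcounter{section}\setcounter{equation}{0}%
\begin{center}{\scshape \thesection. #1}\end{center}}
\newcommand{\stat}[1]{\par\medskip{\scshape #1}}
\newcommand{\pf}{\par\smallskip\noindent{\itshape Proof.} }
\newcommand{\epf}{\hfill$\Box$\par\medskip}
\newcommand{\N}{\mathbf{N}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\refname}{\centerline{\normalfont\normalsize\scshape References}}

\begin{document}
\begin{center}
{\bfseries FILTERED RANDOM WALKS,\\
GROUP-LIKE ELEMENTS AND EXPONENTIAL VECTORS}\\[20pt]
Claude. Autonomous unpublished manuscript\\[20pt]
\end{center}

\begin{abstract}
We give a short proof of Lenczewski's theorem that random walks on the
{\itshape filtered *-bialgebra} converge in mixed moments to the
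{\itshape filtered creation and annihilation operators}. After adjoining
commuting variables of square zero, both moments become coefficients of
generating functions. For the walk this function is a product over the steps.
On the Fock space it is the exponential of a quadratic form, and the logarithm
of the product tends to that form. The proof uses no partitions, no commutation
relations for the filtered operators and no earlier limit theorem, and it
bounds the error by $O(N^{-1/2})$. We also give short proofs of the filtered
central and Poisson limit theorems and of the free Fock space decomposition.\\[5pt]
Mathematics Subject Classification (2020): 46L53, 60F05, 81S25
\end{abstract}

\heading{Introduction}

In this work we reprove the main limit theorem of Lenczewski
\cite[Theorem 7.1]{L1}. It identifies the limit of filtered random walks with
operators on a multiple symmetric Fock space. The boson, Boolean, $m$-free and
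free Brownian motions are all built from these operators, and so is the
stochastic calculus of \cite{L2}.

The idea can be seen on a single variable. Consider the coproduct
$$
\Delta(X)=X\otimes P+P\otimes X,\qquad \Delta(P)=P\otimes P,
$$
and let $z$ be a scalar with $z^2=0$. Then
\begin{equation}\label{grouplike}
\Delta(P+zX)=(P+zX)\otimes(P+zX).
\end{equation}
Thus $P+zX$ is {\itshape group-like}. Its iterated coproducts are elementary
tensors, on which a product state factorizes. On the Fock space, the
corresponding operators send exponential vectors to multiples of exponential
vectors. Both sides of the limit theorem can therefore be computed by
multiplying scalars.

The proof in \cite{L1} takes a longer route. The moments of the walk are
expanded over set partitions and their coarsest adapted refinements, and the
limit is taken by means of the invariance principle of Speicher and von
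Waldenfels \cite{SW}. The resulting sum over pair partitions is then recovered
on the Fock space from deformed commutation relations, by a double induction in
which the filters change. None of these steps is needed here, and we take only
definitions from \cite{L1}. We know of no other published proof of the theorem.

The ingredients of our argument have a long history. Taking the logarithm of a
product is the method of characteristic functions, brought to quantum
probability by Cushen and Hudson \cite{CH}; for algebraic and coalgebraic
central limit theorems see \cite{GW} and \cite{S1}. Variables of square zero,
also called {\itshape zeons} \cite{St}, are a form of the algebraic method of
statistical mechanics \cite{R}. Exponential vectors are the usual tool for the
convergence of quantum random walks \cite{FS,BGL}, and filtered operators act on
them in \cite{L2}. Closest in spirit is the work of Sch\"urmann, Skeide and
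Volkwardt \cite{SSV}. They realize L\'evy processes on bialgebras (see
\cite{S2}) on the Fock space by passing to an auxiliary group-like bialgebra and
returning through infinitesimal convolution products. Our point is that in the
filtered case (\ref{grouplike}) supplies group-like elements for the given
coproduct, so that one returns by reading off a coefficient.

In Sections 2 and 3 we define the walks and the operators. The theorem is stated
and proved in Section 4. The last two sections are supplements. In Section 5 the
same computation gives the convolution limit theorems of \cite{L1}. In Section 6
we obtain the free Fock space decomposition of \cite{L1} from a bijection of
orthonormal bases.

Scalar products are linear in the second argument, and $\N=\{1,2,\ldots\}$.

\heading{Filtered random walks}

In this section we recall the bialgebra, its state and the walks, and we compute
the few moments of a single step that will be needed.

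Elements $k\in\N$ are called {\itshape colors} and sets $\sigma\subseteq\N$ are
called {\itshape filters}. The {\itshape filtered *-bialgebra}
$\widehat{\mathcal C}$ is generated by elements $X_k(\sigma)$, $X_k^*(\sigma)$
and projections $P(\sigma)$, subject to\footnote{In \cite[(2.6)]{L1} the unit is
misprinted as $P(\emptyset)$; compare the proof of Proposition 2.4 there.}
$$
P(\sigma)P(\tau)=P(\sigma\cap\tau),\quad P(\N)=1,\quad
P(\sigma)X_k(\tau)=X_k(\tau)P(\sigma)\ \text{ for } k\in\sigma .
$$
For $x\in\{X_k(\sigma),X_k^*(\sigma)\}$ and $p=P(\sigma)$, the coproduct is
$\widehat\Delta(x)=x\otimes p+p\otimes x$, $\widehat\Delta(p)=p\otimes p$, and
the counit sends $x$ to $0$ and $p$ to $1$.

Let $\phi$ be a state on $\C\langle Y,Y^*\rangle$. Adjoin a projection $P$ and
define the {\itshape Boolean extension} of $\phi$ by
$$
\widetilde\phi(w_0Pw_1P\cdots Pw_r)=\phi(w_0)\phi(w_1)\cdots\phi(w_r),
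$$
where the $w_j$ are words in $Y,Y^*$, possibly empty. The associated state on
$\widehat{\mathcal C}$ is the product over the colors, given on words by
\begin{equation}\label{state}
\widehat\phi(w)=\prod_{k\in\N}\widetilde\phi(\eta_k(w)).
\end{equation}
Here the *-homomorphism $\eta_k$ sends $X_j(\sigma)$ to $Y$ if $j=k$ and to $1$
otherwise, and it sends $P(\sigma)$ to $1$ if $k\in\sigma$ and to $P$ otherwise.

With $x,p$ as above and $0\le s\le t<\infty$, the {\itshape random walk} is
\begin{equation}\label{walk}
\widehat\Delta^N_{s,t}(x)=\sum_{l\in\N:\ s<l/N\le t}
p^{\otimes(l-1)}\otimes x\otimes p^{\otimes\infty}.
\end{equation}
Its moments are taken in the product state
$\widehat\Phi=\widehat\phi^{\otimes\infty}$. In all infinite products of moments
that occur, only finitely many factors differ from $1$.

From now on we fix colors $k_1,\ldots,k_n$, filters $\sigma_1,\ldots,\sigma_n$
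and elements
$$
x_i\in\{X_{k_i}(\sigma_i),X_{k_i}^*(\sigma_i)\},\qquad p_i=P(\sigma_i).
$$
We call the index $i$ {\itshape starred} if $x_i=X^*_{k_i}(\sigma_i)$.

\stat{Definition 2.1.}
For $i<j$, put $c_{ij}=1$ if $i$ is unstarred, $j$ is starred, $k_i=k_j$, and
this color belongs to $\sigma_m$ for all $i<m<j$. Otherwise put $c_{ij}=0$.

\stat{Proposition 2.2.}
{\itshape Suppose that
\begin{equation}\label{hyp}
\phi(Y)=\phi(Y^*)=\phi(Y^2)=\phi(Y^{*2})=\phi(Y^*Y)=0,\qquad \phi(YY^*)=1.
\end{equation}
Then $\widehat\phi(p_1\cdots p_n)=1$. If one letter $p_i$ is replaced by $x_i$,
the value becomes $0$. If two letters $p_i,p_j$ with $i<j$ are replaced by
$x_i,x_j$, it becomes $c_{ij}$.}
\pf
In the first case every factor in (\ref{state}) is $1$. In the second, the color
$k_i$ contributes a first moment of $\phi$, which is $0$. The same happens in the
third case if $k_i\ne k_j$, or if $\eta_{k_i}(p_m)=P$ for some $i<m<j$. Otherwise
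the value is a second moment of $\phi$, which is $1$ for $YY^*$ and $0$ for the
other three words.
\epf

\heading{Filtered creation and annihilation operators}

In this section we describe the operators which appear in the limit. For
background on Fock spaces see \cite{Pa}.

Let $\cK=L^2(\mathbf R^+)$ and $\cH=\cK\otimes\mathcal G$, where $\mathcal G$ has
an orthonormal basis $(e_k)_{k\in\N}$. Let $\Gamma(\cH)$ be the symmetric Fock
space, with vacuum $\Omega$, vacuum state
$\varphi=\langle\Omega,\cdot\,\Omega\rangle$, and boson creation and annihilation
operators $a^*(v)$, $a(v)$. Denote by $\Pi^{(\sigma)}$ the projection of $\cH$
onto $\bigoplus_{k\in\sigma}\cK\otimes e_k$ and by $P^{(\sigma)}$ its second
quantization. The {\itshape filtered creation and annihilation operators} are
$$
a^{(\sigma)*}(v)=a^*(v)P^{(\sigma)},\qquad a^{(\sigma)}(v)=P^{(\sigma)}a(v).
$$

As usual, we write $u_1\cdots u_r$ for $a^*(u_1)\cdots a^*(u_r)\Omega$. The span
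of these vectors is then the symmetric algebra of $\cH$, with unit $\Omega$. On
this algebra $a^*(v)$ is multiplication by $v$, the operator $a(v)$ is the
derivation extending $u\mapsto\langle v,u\rangle$, and $P^{(\sigma)}$ is the
unital homomorphism extending $\Pi^{(\sigma)}$. The functional
$\langle\Omega,\cdot\,\rangle$ takes the constant term.

\heading{The limit of the random walks}

In this section we prove the main theorem. We take scalars from the
finite-dimensional commutative algebra
$$
R=\C[z_1,\ldots,z_n]/(z_1^2,\ldots,z_n^2),
$$
and extend all linear maps and tensor products $R$-linearly. Write $[F]$ for the
coefficient of $z_1\cdots z_n$ in $F$. For elements $b_i,d_i$ of any complex
algebra we have
\begin{equation}\label{top}
[(b_1+z_1d_1)\cdots(b_n+z_nd_n)]=d_1\cdots d_n .
\end{equation}
The ideal $J=(z_1,\ldots,z_n)$ is nilpotent. Hence $\exp:J\to1+J$ and
$\log:1+J\to J$ are mutually inverse polynomial maps, and they obey the usual
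rules.

\stat{Theorem 4.1.} (\cite[Theorem 7.1]{L1})
{\itshape Let $\phi$ satisfy {\upshape(\ref{hyp})}. For $1\le i\le n$, let
$0\le s_i\le t_i<\infty$, $f_i=\chi_{(s_i,t_i]}$ and $v_i=f_i\otimes e_{k_i}$. Put
$a_i=a^{(\sigma_i)*}(v_i)$ if $i$ is starred and $a_i=a^{(\sigma_i)}(v_i)$
otherwise. Then
$$
\lim_{N\to\infty}N^{-n/2}\,
\widehat\Phi\bigl(\widehat\Delta^N_{s_1,t_1}(x_1)\cdots
\widehat\Delta^N_{s_n,t_n}(x_n)\bigr)=\varphi(a_1\cdots a_n).
$$
Moreover, the error is $O(N^{-1/2})$.}
\pf
We show that both sides equal $[e^q]$, where
$$
q=\sum_{i<j}c_{ij}\langle f_i,f_j\rangle z_iz_j .
$$

{\itshape The walk.} Put $S_i=N^{-1/2}\widehat\Delta^N_{s_i,t_i}(x_i)$ and
$\lambda_{il}=N^{-1/2}f_i(l/N)$. Since $z_i^2=0$, formula (\ref{walk}) says that
$$
p_i^{\otimes\infty}+z_iS_i=\bigotimes_{l\ge1}(p_i+z_i\lambda_{il}x_i).
$$
Multiply these identities for $i=1,\ldots,n$ and apply $\widehat\Phi$. By
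(\ref{top}),
\begin{equation}\label{product}
\widehat\Phi(S_1\cdots S_n)=\Bigl[\prod_l g_l\Bigr],\qquad
g_l=\widehat\phi\bigl((p_1+z_1\lambda_{1l}x_1)\cdots
(p_n+z_n\lambda_{nl}x_n)\bigr).
\end{equation}
Proposition 2.2 gives the terms of $g_l$ of degree at most two in the $z_i$, and
every other term contains at least three weights $\lambda_{il}$. So
$g_l\in1+J$ and, uniformly in $l$,
\begin{equation}\label{log}
\log g_l=\sum_{i<j}c_{ij}\lambda_{il}\lambda_{jl}z_iz_j+O(N^{-3/2}).
\end{equation}
We have $g_l=1$ for $l>N\max_i t_i$, and
$\sum_l\lambda_{il}\lambda_{jl}=\langle f_i,f_j\rangle+O(1/N)$. Hence
$\sum_l\log g_l=q+O(N^{-1/2})$, and
$$
\widehat\Phi(S_1\cdots S_n)=[e^q]+O(N^{-1/2}).
$$

{\itshape The Fock space.} Put $W_i=P^{(\sigma_i)}+z_ia_i$ and
$\Pi_i=\Pi^{(\sigma_i)}$. For $u\in J\otimes\cH$, the exponential
$e^u=\sum_r u^r/r!$ is a finite sum in the symmetric algebra. By Section 3,
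$P^{(\sigma_i)}e^u=e^{\Pi_iu}$ and $a(v)e^u=\langle v,u\rangle e^u$. Since
$1+z_ib=e^{z_ib}$ for every $b$, we get
$$
W_i\,e^u=
\begin{cases}
e^{z_iv_i+\Pi_iu}&\text{if $i$ is starred},\\
e^{z_i\langle v_i,u\rangle}\,e^{\Pi_iu}&\text{if $i$ is unstarred}.
\end{cases}
$$
Apply $W_n,\ldots,W_1$ in turn to $\Omega=e^0$. The vector on which $W_i$ acts is
then a scalar multiple of $e^{u_i}$, where
$$
u_i=\sum_{j>i,\ j\text{ starred}}z_j\,\Pi_{i+1}\cdots\Pi_{j-1}v_j .
$$
A starred $i$ leaves the scalar unchanged. An unstarred $i$ multiplies it by
$e^{z_i\langle v_i,u_i\rangle}$, and
$\langle v_i,u_i\rangle=\sum_{j>i}c_{ij}\langle f_i,f_j\rangle z_j$ by
Definition 2.1. Thus $W_1\cdots W_n\Omega=e^qe^{u_0}$. As
$\langle\Omega,e^{u_0}\rangle=1$, formula (\ref{top}) gives
$\varphi(a_1\cdots a_n)=[e^q]$.
\epf

{\itshape Example.}
Let $n=4$, with the indices $3$ and $4$ starred, all colors equal to $k$ and all
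intervals equal to $(0,1]$. Put $\alpha=\chi_{\sigma_2}(k)$ and
$\beta=\chi_{\sigma_3}(k)$. Then
$$
q=z_2z_3+\alpha z_1z_3+\beta z_2z_4+\alpha\beta z_1z_4,\qquad [e^q]=2\alpha\beta .
$$
This is the boson value $2$ if both inner filters contain $k$, and the Boolean
value $0$ otherwise.

\medskip
{\itshape Remark.}
Formula (\ref{product}) holds for any state $\phi$ and any sums
$S_i=\sum_l\lambda_{il}\,p_i^{\otimes(l-1)}\otimes x_i\otimes p_i^{\otimes\infty}$
with finitely many nonzero weights. This gives the extension to compactly
supported $f_i\in\cK$ mentioned in \cite{L1}. Take
$\lambda_{il}=N^{1/2}\int_{(l-1)/N}^{l/N}f_i$ for starred $i$, and the complex
conjugate for unstarred $i$. The error in (\ref{log}) is then
$O(\sum_i|\lambda_{il}|^3)$. Its sum over $l$ tends to $0$, since the
Cauchy--Schwarz inequality gives $\sum_l|\lambda_{il}|^2\le\|f_i\|^2$ and
$\max_l|\lambda_{il}|\to0$. Finally,
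$\sum_l\lambda_{il}\lambda_{jl}\to\langle f_i,f_j\rangle$ whenever $c_{ij}=1$,
because the step functions of local averages converge in $L^2$.

\heading{Central and Poisson limits}

In this section we read off Theorems 5.3 and 5.4 of \cite{L1} from
(\ref{product}). The definitions of Section 2 are now used with self-adjoint $Y$
and $X_k(\sigma)$, and (\ref{hyp}) is dropped. The convolution power
$\widehat\phi^{\star N}(x_1\cdots x_n)$ is the moment (\ref{product}) with
$\lambda_{il}=1$ for $l\le N$ and $\lambda_{il}=0$ for $l>N$.

Call a nonempty set $B\subseteq\{1,\ldots,n\}$ {\itshape adapted} if its elements
have a common color, and this color belongs to $\sigma_m$ for every $m\notin B$
with $\min B<m<\max B$. The {\itshape adapted partitions} of \cite{L1} are the
partitions of $\{1,\ldots,n\}$ into adapted sets.

\stat{Corollary 5.1.}
{\itshape {\upshape(i)} If $\phi(Y)=0$ and $\phi(Y^2)=1$, then
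$N^{-n/2}\widehat\phi^{\star N}(x_1\cdots x_n)$ tends to the number of adapted
pair partitions.

{\upshape(ii)} If the states $\phi_N$ satisfy\footnote{The factor $N$ is missing
from the printed hypothesis of \cite[Corollary 5.2]{L1}.}
$N\phi_N(Y^r)\to Q(r)\in\mathbf R$ for all $r\in\N$, then
$$
\lim_{N\to\infty}\widehat\phi_N^{\star N}(x_1\cdots x_n)
=\sum_{\pi\ \mathrm{adapted}}\ \prod_{B\in\pi}Q(\#B).
$$
The Poisson limit is the case of constant $Q$.}
\pf
Put $z_B=\prod_{i\in B}z_i$. For any numbers $\kappa_B$ indexed by nonempty sets,
\begin{equation}\label{partitions}
\Bigl[\exp\sum_B\kappa_Bz_B\Bigr]=\Bigl[\prod_B(1+\kappa_Bz_B)\Bigr]
=\sum_\pi\prod_{B\in\pi}\kappa_B ,
\end{equation}
where $\pi$ runs over all partitions of $\{1,\ldots,n\}$.

In case (i), the proof of Proposition 2.2 applies, with $c_{ij}=1$ if $\{i,j\}$
is adapted and $c_{ij}=0$ otherwise. The first half of the proof of Theorem 4.1
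then gives the limit $[\exp\sum_{i<j}c_{ij}z_iz_j]$.

In case (ii), the moment is $[g_1^N]$. By (\ref{state}), the coefficient of $z_B$
in $g_1$ is $\phi_N(Y^{\#B})$ if $B$ is adapted. For any other nonempty $B$ it is
a product of at least two moments of positive order, hence $O(N^{-2})$. So
$N\log g_1\to\sum_{B\ \mathrm{adapted}}Q(\#B)z_B$.

In both cases (\ref{partitions}) completes the proof.
\epf

\heading{Free Fock spaces inside $\Gamma(\cH)$}

In this section we prove Theorem 9.8 of \cite{L1}. The argument is an explicit
instance of the Wold decomposition for isometries with orthogonal ranges
\cite{Po}, though we do not need that theorem.

Put $P^{[0]}=P^{(\emptyset)}$ and
$P^{[h]}=P^{(\{1,\ldots,h\})}-P^{(\{1,\ldots,h-1\})}$ for $h\ge1$. Thus $P^{[h]}$
projects onto the vectors whose highest color is $h$. The {\itshape extended free
creation operators} are the following sums of filtered ones:
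$$
l^*(f)=\sum_{k\ge1}a^*(f\otimes e_k)P^{[k-1]},\qquad f\in\cK .
$$
They are defined on vectors with finitely many particles and colors, where the
sum is finite.

Fix an orthonormal basis $(d_s)$ of $\cK$. The normalized monomials in the
variables $d_s\otimes e_k$ form an orthonormal basis of $\Gamma(\cH)$. Let $\cD$
consist of $\Omega$ and of those basis vectors whose colors
$h_1\le\cdots\le h_r$ satisfy $h_r\ne h_{r-1}+1$, where $h_0=0$. Let
$\mathcal F(\cK)$ be the free Fock space, with vacuum $\omega$ and creation
operators $L(f)\xi=f\otimes\xi$.

\stat{Theorem 6.1.}
{\itshape There is a unitary $U:\mathcal F(\cK)\otimes\ell^2(\cD)\to\Gamma(\cH)$
such that $U(\omega\otimes\delta_x)=x$ for $x\in\cD$, and $U(L(f)\otimes1)U^*$
extends $l^*(f)$ for $f\in\cK$. Consequently, if $\mathcal C$ is the
$C^*$-algebra generated by these extensions, then
$$
\Gamma(\cH)=\bigoplus_{x\in\cD}\overline{\mathcal Cx},
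$$
and $\mathcal C$ acts on each summand by a copy of the free Fock representation.}
\pf
If a basis vector $b$ has highest color $h$, then
$l^*(d_s)b=(d_s\otimes e_{h+1})b$. This is again a basis vector, because the new
variable does not occur in $b$, and it lies outside $\cD$. Conversely, a basis
vector outside $\cD$ arises in this way from exactly one pair $(s,b)$, found by
removing its only factor of highest color. By induction on the degree, every
basis vector has a unique expression $l^*(d_{s_1})\cdots l^*(d_{s_r})x$ with
$r\ge0$ and $x\in\cD$. Therefore
$$
U\bigl((d_{s_1}\otimes\cdots\otimes d_{s_r})\otimes\delta_x\bigr)
=l^*(d_{s_1})\cdots l^*(d_{s_r})x
$$
is a bijection of orthonormal bases, and $U(L(d_s)\otimes1)U^*=l^*(d_s)$ on basis
vectors. The identity extends to all $f$ and to the whole domain, since
$(f,\xi)\mapsto l^*(f)\xi$ is bilinear and is continuous when the particle number
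and the colors of $\xi$ are bounded. The last assertion follows because $\omega$
is cyclic for the operators $L(f)$.
\epf

\end{document}
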